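\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\smartpar}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\Nats}{\mathbb{N}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\Inv}{\mathit{Inv}}
\newcommand{\Urg}{\mathit{Urg}}
\newcommand{\RC}{\mathit{RC}}
\newcommand{\Env}{\mathit{Env}}
\newcommand{\atom}[1]{\langle #1\rangle}

\title{Parameterized Verification of\\ Timed Threshold Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study networks of timed automata that communicate through \emph{threshold guards}, such as ``$n-t$ processes have sent this message'', under a resilience condition such as $n>3t$. This is the setting of real-time fault-tolerant algorithms. Existing decidability results for parameterized systems support either clocks or such thresholds.
We show that if no message is sent inside a loop, then parameterized verification of timed safety and liveness properties is PSPACE-complete, as for a single timed automaton. This holds in dense time, with any number of clocks and arbitrary invariants, and the exact set of correct instances is computable.
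For a class of non-terminating protocols that includes Srikanth--Toueg clock synchronization, we prove that the instance with four processes and one Byzantine fault already shows every skew and period that occurs for any $n>3t$.
Finally, we prove that three natural extensions of the first result are undecidable.
\end{abstract}

\section{Introduction}

A distributed algorithm is meant to work for any number of participants, and \emph{parameterized verification} asks for a proof that covers all these instances at once. When the algorithm depends on timeouts or message delays, its processes are naturally modeled as timed automata (TAs)~\cite{AD94}. Networks of TAs with rendezvous and a controller have a decidable safety problem with one clock per process~\cite{AJ03}, but not with two~\cite{ADM04}.

\emph{Disjunctive timed networks} (DTNs) admit any number of clocks because their communication is weak: a process can only test whether some other process is in a given location~\cite{SS20}. Motivated by clock synchronization, Andr\'e, Eichler, Jacobs and Karra~\cite{AEJK24} showed that a DTN without invariants on tested locations can be replaced by a single \emph{summary automaton}.

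However, a protocol that trusts a single witness cannot tolerate a process that lies. Fault-tolerant protocols wait for $t+1$ or $n-t$ messages, where $t$ bounds the number of faults. \emph{Threshold automata}~\cite{KVW17} model such guards, but have no clocks. Continuous time, as needed for fault-tolerant clock synchronization, has long been listed as a challenge in that area~\cite{GKSVW15}.

The usual proof methods fail for the combined model. Proofs for DTNs add helper processes at will, which changes the meaning of a guard that mentions $n$. Proofs for threshold automata reorder steps, which clocks forbid. In this paper we leave the timing of a computation untouched and change only \emph{which processes} perform it. To our knowledge, this gives the first decidability results for the parameterized verification of TAs with threshold guards.

\smartpar{Motivating Example: Byzantine Clock Synchronization}
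Consider the following form of the algorithm of Srikanth and Toueg~\cite{ST87}. There are $n>3t$ processes, of which $f\le t$ are Byzantine. In round $r$, a process broadcasts a proposal when its timer expires or when it has received $t+1$ proposals. When it has received $n-t$ proposals, it emits a \emph{pulse}, restarts its timer and enters round $r+1$. Because of drift, the timer expires after a time in $[T,T']$. Message delays lie in $[\delta,\Delta]$.

Figure~\ref{fig:st} models one round of a correct process. The counter $\#r$ is the number of round-$r$ proposals sent by correct processes, and $\atom{\alpha}_d$ says that $\alpha$ has been true for at least $d$ time units. Faults are encoded as is usual for threshold automata. A process \emph{may} see $\theta$ proposals once $\theta-f$ correct ones could have arrived, and \emph{must} see them once $\theta$ correct ones have had to arrive.

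\begin{figure}[t]
\centering
\begin{tabular}{l|l|l}
Location & $\mathsf{wait}_r$ & $\mathsf{sent}_r$\\\hline
Invariant & $x\le T'$ & $\top$\\
May leave if & $x\ge T\ \vee\ \atom{\#r\ge t+1-f}_\delta$ & $\atom{\#r\ge n-t-f}_\delta$\\
Must leave if & $\atom{\#r\ge t+1}_\Delta$ & $\atom{\#r\ge n-t}_\Delta$\\
On leaving & increment $\#r$, go to $\mathsf{sent}_r$ & pulse, reset $x$, go to $\mathsf{wait}_{r+1}$
\end{tabular}
\caption{Round $r$ of Byzantine clock synchronization}
\label{fig:st}
\end{figure}

\smartpar{Contributions}
\begin{enumerate}
\item For \emph{single-shot} automata, which send no message inside a loop, we construct an exact summary automaton with polynomially many clocks (Theorem~\ref{thm:summary}). Parameterized model checking is PSPACE-complete, a cutoff exists, and the set of correct instances is effectively Presburger-definable (Theorem~\ref{thm:pspace}). For acyclic automata, resilience conditions and unknown timing constants can be synthesized together.
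\item For \emph{sequential} automata, which may run through infinitely many rounds, we obtain a cutoff that depends only on the thresholds and the resilience condition. For the usual Byzantine thresholds it is the single instance $n=4$, $t=f=1$ (Theorem~\ref{thm:four}). In particular, skew and period bounds for protocols like that of Figure~\ref{fig:st} can be decided for all $n>3t$.
\item Reachability is undecidable if we allow sending in loops, or add the location guards of DTNs, or let receivers count Byzantine messages exactly (Theorem~\ref{thm:limits}).
\end{enumerate}

\smartpar{Related work}
The notion of summary automaton is taken from~\cite{AEJK24}. The main class treated there is the special case of our single-shot networks in which all thresholds are~$1$ (Example~\ref{ex:dtn}). Later work handles finite local traces of DTNs with arbitrary invariants~\cite{AJKS25}, DTNs with timing parameters~\cite{AJL26}, and liveness of rendezvous networks in discrete time~\cite{ARSZ25}. None of these models has guards that compare a count with a term such as $n-t$.

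For untimed threshold automata, Konnov et al.\ gave complete methods for reachability and liveness under the same restriction on loops that we use~\cite{KVW17,KLVW17}. Balasubramanian, Esparza and Lazi\'c showed that reachability is NP-complete even without it~\cite{BEL20}. With unboundedly many rounds, reachability is undecidable in general~\cite{SKWZ19}; see~\cite{BEJSV24,BGR26} for recent untimed methods. Mari\'c, Sprenger and Basin obtained small cutoffs for a class of untimed consensus algorithms~\cite{MSB17}.

Closest to our model, Konnov, Widder, Spegni and Spalazzi~\cite{KWSS17} consider threshold-guarded algorithms with real-time message delays. They prove that counting messages preserves universal timed properties. This justifies an encoding of each instance, but does not decide the parameterized problem. Model checking of Byzantine clock synchronization has been carried out for fixed sizes, such as four nodes~\cite{Mal08}.

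Our first construction uses the Carath\'eodory bound of Eisenbrand and Shmonin~\cite{ES06}, which Kuncak and Rinard applied earlier to cardinality constraints on sets~\cite{KR07}. That each threshold changes its truth value at most once is also the starting point of~\cite{KVW17}.

\smartpar{Outline}
Section~\ref{sec:prelim} defines the model. Section~\ref{sec:single} treats single-shot automata and Section~\ref{sec:seq} sequential ones. Section~\ref{sec:limits} contains the undecidability results, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$ and encode constants in binary. A \emph{clock constraint} is a conjunction of conditions $x\sim d$ and $x-y\sim d$, where $x,y$ are real-valued clocks, $d\in\Nats$ and ${\sim}\in\{<,\le,=,\ge,>\}$.

\smartpar{Parameters and Thresholds}
Let $p$ be a vector of parameters ranging over $\Nats$. A \emph{term} is an affine function of $p$ with integer coefficients. We are given a \emph{resilience condition} $\RC$, which is a Boolean combination of inequalities between terms. A valuation that satisfies $\RC$ is an \emph{instance}. A term $N$, positive on all instances, gives the number of modeled processes. In Figure~\ref{fig:st}, $\RC$ is $n>3t\wedge t\ge f$, and $N=n-f$.

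Each message type $\mu$ has a global counter $\#\mu$. A \emph{threshold} $\alpha$ is an inequality
\[\textstyle\sum_\mu a_{\alpha,\mu}\cdot\#\mu\ \ge\ \theta_\alpha(p),\]
where $a_{\alpha,\mu}\in\Nats$ and $\theta_\alpha$ is a term. We call the left-hand side the \emph{level} of $\alpha$. An \emph{atom} is an expression $\atom{\alpha}_d$ with $d\in\Nats$. In guards we abbreviate $\atom{\alpha}_0$ to $\alpha$.

\smartpar{Timed Threshold Automaton (TTA)}
A TTA $A$ consists of $\RC$, $N$, and:
\begin{itemize}
\item finite sets of locations $Q$, clocks $C$, message types $M$ and thresholds $\Gamma$, and an initial location $\hat q$;
\item finitely many transitions $(q,g,R,U,q')$, where the guard $g$ is a Boolean combination of clock constraints and atoms, $R\subseteq C$ is the set of clocks reset, and $U\subseteq M$ is the set of messages sent;
\item for each location $q$, a clock constraint $\Inv(q)$, its \emph{invariant}, and a positive Boolean combination of atoms $\Urg(q)$, its \emph{urgency condition}.
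\end{itemize}
All atoms use thresholds from $\Gamma$. Unless stated otherwise, invariants are true and urgency conditions are false.

\smartpar{Timed Threshold Network}
For an instance $p$, the network $A^p$ consists of $N(p)$ copies of $A$, called \emph{processes}. They start in $\hat q$, with all clocks and counters at~$0$. There are two kinds of moves.
\begin{description}
\item[step] One process takes a transition whose guard holds. It resets its clocks in $R$ and increments $\#\mu$ for each $\mu\in U$.
\item[delay] All clocks advance by some $e>0$. For each occupied location $q$, $\Urg(q)$ must be false after every partial delay in $[0,e)$.
\end{description}
Every process must satisfy the invariant of its location at all times.

Since counters never decrease, a true threshold remains true. We say that it \emph{switches} at the step that makes it true, or at time $0$ if it is true initially. The atom $\atom{\alpha}_d$ holds if $\alpha$ has switched and at least $d$ time units have passed since. A \emph{computation} is a sequence of moves from the initial configuration that is finite or has infinite duration. A location is \emph{reachable} if some computation of some instance visits it.

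\begin{remark}
Atoms account for independent delays on all links. Suppose that messages of one type are sent at times $s_1\le\dots\le s_h$, and let $1\le\theta_1<\dots<\theta_k\le h$. With delays in $[\delta,\Delta]$, a receiver can get its $\theta_i$-th message at time $r_i$ for all $i$ iff $r_1\le\dots\le r_k$ and $s_{\theta_i}+\delta\le r_i\le s_{\theta_i}+\Delta$ for all $i$. Necessity follows from the monotonicity of order statistics. For sufficiency, deliver message $j$ at time $\max(\{s_j+\delta\}\cup\{r_i\mid\theta_i\le j\})$.

The standard encoding of Byzantine senders by the two bounds $\theta-f$ and $\theta$ is an over-approximation, since it forgets which faulty messages a receiver has already counted. Theorem~\ref{thm:limits}(c) shows that keeping this information leads to undecidability.
\end{remark}

\subsection{Parameterized Verification Problems}

Fix a number $m$ of \emph{observed} processes $1,\dots,m$. The \emph{trace} of a computation is the following timed word. Its first letter, at time $0$, is the set of initially true thresholds. It then has one letter for each step that switches a threshold or is taken by an observed process. This letter gives the set of switched thresholds and, if the process is observed, its index and its transition. The trace of a finite computation ends with a marker at its final time.

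Let $\Lg_m(A^p)$ be the set of traces of $A^p$ (empty if $N(p)<m$), and let $\Lg_m(A^\infty)$ be the union over all instances. A \emph{cutoff} is a bound on the parameters within which all of these traces already occur.

The \emph{parameterized model checking problem} takes $A$, $m$ in unary, and a TA $B$ that accepts the bad traces. It asks whether $\Lg_m(A^\infty)\cap\Lg(B)=\emptyset$. Here $B$ may have silent transitions, describes sets of letters by Boolean formulas, and has a B\"uchi condition for runs of infinite duration. Reachability is a special case with $m=1$.

The set $\Gamma$ may contain thresholds that no guard uses, so traces also express global properties. For example, if every process sends $\mathsf{dec}$ once when it decides, then $\#\mathsf{dec}\ge1$ and $\#\mathsf{dec}\ge N$ switch at the first and the last decision.

\section{Summary Automata for Single-Shot Networks}\label{sec:single}

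A TTA is \emph{single-shot} if no transition that sends a message lies on a cycle of its location graph. Branching, other loops, clocks and invariants are unrestricted. Throughout this section $A$ is single-shot and $K=|\Gamma|$. A process takes fewer than $|Q|$ sending transitions, so in total it adds at most
\[\textstyle W=\max\big(\{1\}\cup\{\,|Q|\cdot\sum_\mu a_{\alpha,\mu}\mid\alpha\in\Gamma\,\}\big)\]
to the level of any threshold.

\begin{example}\label{ex:dtn}
Any fixed number of rounds of Figure~\ref{fig:st} is single-shot. So is the following encoding of a DTN without invariants on guard locations. For each guard location $q$, add a transition from $q$ to a new sink that sends a message $\mu_q$. It stands for remaining in $q$ forever. Replace the location guard $q$ by $\#\mu_q\ge1$, and let $N$ be arbitrary. By the flooding argument of~\cite{SS20,AEJK24}, a process that avoids the new transitions has the same finite computations as in the DTN.
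\end{example}

We will show that every trace is produced by a few groups of processes, each moving in lock-step. The sizes of the groups are subject only to linear arithmetic, and their timing does not depend on their sizes.

\subsection{Separating Counting from Timing}

\smartpar{Schemes}
A \emph{scheme} $\sigma$ consists of:
\begin{itemize}
\item a number $c$ of groups, and a set $P$ of \emph{pinned} groups with $[m]\subseteq P\subseteq[c]$;
\item a set $Z_0\subseteq\Gamma$ of initially true thresholds;
\item for each $\alpha\notin Z_0$, numbers $w_\alpha(1),\dots,w_\alpha(c)$ and $u_\alpha$ in $\{0,\dots,W\}$.
\end{itemize}
A pinned group will be a single process. The number $w_\alpha(i)$ is what each member of group $i$ adds to the level of $\alpha$ before $\alpha$ switches. The number $u_\alpha$ is what the switching step adds, and $u_\alpha=0$ means that $\alpha$ never switches.

The \emph{counting constraint} $E_\sigma(p,\lambda)$, on parameters $p$ and group sizes $\lambda\in\Nats^c$, is the conjunction of:
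\begin{align}
&\textstyle \RC(p),\qquad \sum_i\lambda_i=N(p),\qquad \lambda_i=1 &&\text{for } i\in P,\label{e1}\\
&\theta_\alpha(p)\le0 &&\text{for }\alpha\in Z_0,\label{e2}\\
&\textstyle\sum_i\lambda_iw_\alpha(i)<\theta_\alpha(p) &&\text{for }\alpha\notin Z_0,\label{e3}\\
&\textstyle\sum_i\lambda_iw_\alpha(i)+u_\alpha\ge\theta_\alpha(p) &&\text{for }\alpha\notin Z_0\text{ with }u_\alpha>0.\label{e4}
\end{align}

\smartpar{The Automaton of a Scheme}
The automaton $S_\sigma$ runs $c$ copies of $A$, without message counters or parameters. It stores a set $Z$ of thresholds, initially $Z_0$. For $\alpha\notin Z$ and $i\in[c]$ it stores a number $v_\alpha(i)$, initially $0$. It has a clock $y_\alpha$ for each threshold, and it reads $\atom{\alpha}_d$ as ``$\alpha\in Z$ and $y_\alpha\ge d$''. With this reading, guards, invariants and urgency conditions apply to the copies as before.

When copy $i$ takes a transition $\tau$, the automaton also chooses a set $Y\subseteq\Gamma\setminus Z$ of thresholds to switch. This set must be empty unless $i\in P$. Let $\tau_\alpha$ be the amount that the messages of $\tau$ add to the level of $\alpha$.
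\begin{itemize}
\item For $\alpha\in Y$, we require $v_\alpha(j)=w_\alpha(j)$ for all $j$, and $\tau_\alpha=u_\alpha>0$. Then $\alpha$ is added to $Z$ and $y_\alpha$ is reset.
\item For $\alpha\notin Z\cup Y$, we add $\tau_\alpha$ to $v_\alpha(i)$ and require the result to be at most $w_\alpha(i)$.
\end{itemize}
Traces of $S_\sigma$ are defined as for networks, with $Y$ as the set of switched thresholds. They form the set $\Lg(S_\sigma)$.

We can view $S_\sigma$ as an ordinary TA. Indeed, an urgency condition is positive, so it is false throughout $[0,e)$ iff it is false after delay $e$ when each $y_\alpha\ge d$ is replaced by $y_\alpha>d$. This can be tested by the transition that ends the delay, if we add silent idle transitions and one clock that detects whether time has passed. Thus $S_\sigma$ has $c|C|+K+1$ clocks.

\begin{lemma}[Soundness]\label{lem:sound}
If $E_\sigma(p,\lambda)$ holds, then $\Lg(S_\sigma)\subseteq\Lg_m(A^p)$.
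\end{lemma}
\begin{proof}
Take a run of $S_\sigma$. Replace copy $i$ by $\lambda_i$ processes, and each of its steps by a \emph{block} in which these processes take the same transition one after another. Keep all delays. By~\eqref{e1} there are $N(p)$ processes.

We claim that after every block, $Z$ is the set of true thresholds, and each $\alpha\notin Z$ has level $\sum_j\lambda_jv_\alpha(j)$. This holds initially by~\eqref{e2} and~\eqref{e3}. Consider a block of group $i$ with chosen set $Y$. If $\alpha\notin Z\cup Y$, its level grows by $\lambda_i\tau_\alpha$ and stays at most $\sum_j\lambda_jw_\alpha(j)$. So $\alpha$ remains false by~\eqref{e3}. If $\alpha\in Y$, then $\lambda_i=1$ and the level becomes $\sum_j\lambda_jw_\alpha(j)+u_\alpha$. So $\alpha$ switches by~\eqref{e4}. This proves the claim.

Hence thresholds switch only in blocks of length one, and exactly when they do in $S_\sigma$. All atoms therefore have the same values as in $S_\sigma$, before every step and during every delay. Each process also has the locations and clock values of its copy. So all guards, invariants and urgency conditions are respected, and the trace is unchanged. \qed
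\end{proof}

For the converse we use the following result of Eisenbrand and Shmonin~\cite{ES06}. Let $X\subseteq\mathbb{Z}^D$ be finite, with entries of absolute value at most $W$. Then every nonnegative integer combination of vectors of $X$ is also a nonnegative integer combination of at most $2D\log_2(4DW)$ of them. Accordingly, we call a scheme \emph{small} if
\[c\ \le\ m+K+2(K+1)\log_2\big(4(K+1)W\big).\]

\begin{lemma}[Completeness]\label{lem:complete}
Every trace of $A^p$ belongs to $\Lg(S_\sigma)$ for some small scheme $\sigma$ such that $E_\sigma(p,\lambda)$ holds for some $\lambda$.
\end{lemma}
\begin{proof}
Let $\pi$ be a computation of $A^p$. We first define a scheme $\sigma_0$ with one group per process. Pin the observed processes and those that take a switching step; there are at most $m+K$ of them. Let $Z_0$ be the set of initially true thresholds. If $\alpha\notin Z_0$ switches, let $w_\alpha(i)$ be what process $i$ adds to its level before the switching step, and let $u_\alpha$ be what that step adds. If $\alpha$ never switches, let $w_\alpha(i)$ be what $i$ adds in all of $\pi$, and let $u_\alpha=0$. Then $\pi$ is a run of $S_{\sigma_0}$, and $E_{\sigma_0}(p,(1,\dots,1))$ holds.

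To each unpinned process $i$ associate the vector $\big(1,(w_\alpha(i))_{\alpha\notin Z_0}\big)$, of dimension at most $K+1$. By the cited bound, the sum of these vectors is a nonnegative integer combination of at most $2(K+1)\log_2(4(K+1)W)$ of them. Let $\lambda_i$ be the coefficients of this combination, and let $\lambda_i=1$ for pinned $i$. All sums in~\eqref{e1}--\eqref{e4} keep their values, so $E_{\sigma_0}(p,\lambda)$ holds.

Now delete the groups with $\lambda_i=0$. This gives a small scheme $\sigma$ whose counting constraint is solvable for $p$. A step of a deleted copy $i$ changes only that copy and the numbers $v_\alpha(i)$, and does not appear in the trace. Removing these steps from $\pi$ thus leaves a run of $S_\sigma$ with the same trace. \qed
\end{proof}

\subsection{Verification of Single-Shot Networks}

Let $I_\sigma=\{p\mid\exists\lambda.\,E_\sigma(p,\lambda)\}$. The \emph{summary automaton} $\hat A$ is the disjoint union of the automata $S_\sigma$ over all small schemes with $I_\sigma\ne\emptyset$. There are finitely many small schemes, and their automata can share the same clocks. Lemmas~\ref{lem:sound} and~\ref{lem:complete} give the following.

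\begin{theorem}[Summary Automaton]\label{thm:summary}
For every single-shot TTA $A$ and every instance $p$,
\[\Lg_m(A^p)=\bigcup\{\Lg(S_\sigma)\mid\sigma\text{ is small and }p\in I_\sigma\}.\]
In particular, $\Lg_m(A^\infty)=\Lg(\hat A)$, and $\hat A$ has polynomially many clocks.
\end{theorem}

\begin{theorem}\label{thm:pspace}
For single-shot TTAs:
\begin{enumerate}
\item Parameterized model checking is PSPACE-complete.
\item One can compute a Presburger formula for the set of instances that have no bad trace.
\item There is a cutoff of at most exponential size that depends on neither the clocks nor the timing constants.
\end{enumerate}
\end{theorem}
\begin{proof}
1. To find a bad trace, guess a small scheme $\sigma$, which has polynomial size. Check that $I_\sigma\neq\emptyset$. After guessing the truth values of the inequalities in $\RC$, this is an integer linear program of polynomial size. Then check that $\Lg(S_\sigma)\cap\Lg(B)\ne\emptyset$. The product of $S_\sigma$ and $B$ has polynomially many clocks, its locations have polynomial-size descriptions, and its transitions can be recognized in polynomial time. Its region graph can therefore be searched on the fly, for a finite accepting run or a time-divergent accepting lasso, in polynomial space~\cite{AD94}. The upper bound follows from Savitch's theorem. Hardness holds already for $N=1$ and $\Gamma=\emptyset$~\cite{AD94}.

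2. By Theorem~\ref{thm:summary}, the instances with a bad trace form the union of the sets $I_\sigma$ over the small schemes with $\Lg(S_\sigma)\cap\Lg(B)\ne\emptyset$. These schemes can be listed as in part~1.

3. A solvable integer linear program has a solution of polynomial bit size~\cite{Pap81}. So each nonempty $I_\sigma$ with $\sigma$ small contains such an instance, and this instance has all traces of $S_\sigma$. The programs depend only on $\RC$, $N$, $\Gamma$, $W$ and $m$. \qed
\end{proof}

If $\RC$ is chosen as weak as possible, part~2 computes the exact resilience condition under which the modeled algorithm meets its specification. Theorem~\ref{thm:summary} also solves the analogue of the minimum-time problem of~\cite{AEJK24}, and it allows unknown timeouts and delays.

\begin{corollary}
Let $A$ be a single-shot TTA.
\begin{enumerate}
\item The infimum and the supremum of the times at which a given threshold can switch in $A^p$ take finitely many values as $p$ varies. These values, and Presburger formulas for the instances that have them, are computable.
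\item Suppose that $A$ is acyclic and that some of its timing constants are unknown nonnegative reals $\vec d$. The set of pairs $(p,\vec d)$ for which a given location is reachable is a computable finite union of products of a Presburger set and a set defined by linear inequalities. Its nonemptiness is NP-complete.
\end{enumerate}
\end{corollary}
\begin{proof}
1. Compute both bounds for each $S_\sigma$ with $\sigma$ small~\cite{CY92}, and apply Theorem~\ref{thm:summary}.

2. The two lemmas hold for arbitrary real timing constants, and neither the schemes nor the sets $I_\sigma$ depend on them. Take $m=1$. A run of $S_\sigma$ has at most $c|Q|$ steps. Fix $\sigma$ and the sequence of choices $(i,\tau,Y)$ of a run. Each clock value is then a difference of step times. Invariants are convex, so they need checking only at the ends of each delay, and urgency needs checking only at its end. The conditions on $\vec d$ and the step times thus form a Boolean combination of linear inequalities of polynomial size, in which $p$ does not occur. Eliminating the step times gives the stated form. Guessing $\sigma$ and the sequence gives membership in NP. Satisfiability of $\RC$ is already NP-hard. \qed
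\end{proof}

\section{Cutoffs for Non-Terminating Protocols}\label{sec:seq}

The protocol of Figure~\ref{fig:st} has infinitely many thresholds, and each process carries its timer from one round to the next. The bound of Lemma~\ref{lem:complete} is then of no use. Some restriction is unavoidable, since round-based threshold systems are undecidable even without clocks~\cite{SKWZ19}. We exploit that in clock synchronization all correct processes perform the same actions, and differ only in when they do so.

\smartpar{Sequential Automata}
In this section we allow countably many locations, transitions, message types and thresholds. A TTA is \emph{sequential} if it is a chain
\[\hat q=q_0\xrightarrow{\tau_1}q_1\xrightarrow{\tau_2}q_2\xrightarrow{\tau_3}\cdots\]
in which $\tau_k$ sends exactly the message $k$, and the following hold.
\begin{description}
\item[(S1)] Each threshold has the form $\#k\ge\theta(p)$, with $\theta$ from a finite set $\Theta$ of terms that satisfy $1\le\theta\le N$ on all instances.
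\item[(S2)] Each guard is a conjunction of clauses. A clause is a disjunction of atoms and of at most one lower bound $x\ge d$ or $x>d$.
\item[(S3)] Each invariant is a conjunction of upper bounds $x\le d$ or $x<d$. For $k\ge1$, a bound in $\Inv(q_k)$ also occurs in $\Inv(q_{k-1})$, unless $\tau_k$ resets its clock.
\end{description}
Condition (S3) says that a deadline applies from the moment its clock is reset. The number of clocks is arbitrary, atoms may refer to any counter, and constants may depend on $k$. Figure~\ref{fig:st} is sequential once we let each pulse send a message that nobody tests.

The \emph{envelope} of a computation consists of its duration and, for each $k$, the times at which $\#k$ reaches $1$ and $N$ ($\infty$ if it does not). Let $\Env(A^p)$ be the set of envelopes of $A^p$. An envelope determines the skew of every pulse and the gaps between the pulses of consecutive rounds. It also determines whether every process pulses forever.

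\smartpar{Sorted Computations}
A computation is \emph{sorted} if, for all $j$ and $k$, the $j$-th occurrence of $\tau_k$ is taken by process $j$. In other words, no process ever overtakes another.

\begin{lemma}[Sorting]\label{lem:sort}
Let $\pi$ be a computation of $A^p$, where $A$ is sequential. Reassigning the $j$-th occurrence of $\tau_k$ to process $j$, for all $j$ and $k$, yields a computation of $A^p$.
\end{lemma}
\begin{proof}
Number the steps of $\pi$ from $1$. Let $J_i(k)$ be the step at which process $i$ takes $\tau_k$ in $\pi$, or $\infty$ if there is none, and put $J_i(0)=0$. Let $s_j(k)$ be the $j$-th smallest of $J_1(k),\dots,J_N(k)$. For all $j,h,k$,
\begin{equation}\label{pig}
\text{some process $i$ satisfies } J_i(h)\ge s_j(h)\text{ and }J_i(k)\le s_j(k).
\end{equation}
Indeed, at least $N-j+1$ processes satisfy the first inequality and at least $j$ satisfy the second. We check that the new process $j$, which takes $\tau_k$ at step $s_j(k)$, behaves legally.

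\emph{Order.} If $s_j(k)$ is finite, then~\eqref{pig} with $h=k-1$ gives $s_j(k-1)\le J_i(k-1)<J_i(k)\le s_j(k)$. So $j$ follows the chain.

\emph{Urgency.} The reassignment changes neither the counters nor the number of processes in any location. So atoms keep their values, and the same urgency conditions apply during each delay.

\emph{Guards.} Let $s_j(k)$ be finite and consider a clause of the guard of $\tau_k$. If it mentions a clock $x$, let $h<k$ be the last index such that $\tau_h$ resets $x$. If there is no such clock or index, let $h=0$. The process $i$ given by~\eqref{pig} satisfied the clause in $\pi$ at step $J_i(k)\le s_j(k)$. If it did so through an atom, that atom is still true at step $s_j(k)$. Otherwise it satisfied the lower bound on $x$. Process $j$ reset $x$ no later than $i$ did and tests it no earlier, so it satisfies that bound too.

\emph{Invariants.} Consider a moment when $s$ steps have been taken and $j$ is in $q_k$, so that $s_j(k)\le s<s_j(k+1)$. Take a bound on a clock $x$ in $\Inv(q_k)$. Let $h\le k$ be the last index such that $\tau_h$ resets $x$, or $0$ if there is none. By~\eqref{pig}, some process $i$ has $J_i(k+1)\ge s_j(k+1)>s$ and $J_i(h)\le s_j(h)\le s$. At this moment of $\pi$, process $i$ is in one of $q_h,\dots,q_k$, and so obeys the bound by (S3). It reset $x$ no later than $j$, so $j$ obeys the bound as well. \qed
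\end{proof}

In a sorted computation, $\#k\ge\theta$ holds exactly when process $\theta$ has taken $\tau_k$. Only a few processes therefore influence the others, and we can discard or duplicate the rest.

\begin{lemma}[Sampling]\label{lem:sample}
Let $A$ be sequential, let $p,p'$ be instances, and let $\varphi\colon[N(p')]\to[N(p)]$ be nondecreasing with $\varphi(1)=1$ and $\varphi(N(p'))=N(p)$. Suppose that
\begin{itemize}
\item $\varphi(\theta(p'))\le\theta(p)$ for every term $\theta$ used in a guard, and
\item $\varphi(\theta(p'))\ge\theta(p)$ for every term $\theta$ used in an urgency condition.
\end{itemize}
Then $\Env(A^p)\subseteq\Env(A^{p'})$.
\end{lemma}
\begin{proof}
Let $\pi$ be a computation of $A^p$. Sorting preserves the envelope, so by Lemma~\ref{lem:sort} we may assume that $\pi$ is sorted. Define $\pi'$ by letting process $j$ of $A^{p'}$ imitate process $\varphi(j)$. That is, keep all delays, and replace each step of a process $i$ by a block with one step for each process in $\varphi^{-1}(i)$.

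Between blocks, $\#k\ge\theta(p')$ holds in $\pi'$ iff process $\varphi(\theta(p'))$ has taken $\tau_k$ in $\pi$. Identify each block with the step it replaces. Then a threshold used in a guard switches no later in $\pi'$ than in $\pi$, and one used in an urgency condition switches no earlier.

Each process has the clock values of the process it imitates, so invariants hold. Guards are positive in their atoms, so they hold too. During a delay, every location occupied in $\pi'$ is occupied in $\pi$, and every urgency condition true in $\pi'$ is true in $\pi$. So the delays are allowed, and $\pi'$ is a computation. Its first and last processes imitate those of $\pi$, so it has the same envelope. \qed
\end{proof}

\smartpar{Cutoff Results}
We say that a sequential TTA has \emph{Byzantine thresholds} if $\RC$ is $n>3t\wedge t\ge f$, the number of processes is $N=n-f$, and
\begin{itemize}
\item urgency conditions use only the terms $t+1$, $2t+1$ and $n-t$;
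\item guards use only the terms $t+1-f$, $2t+1-f$ and $n-t-f$.
\end{itemize}

\begin{theorem}\label{thm:four}
Let $A$ be a sequential TTA.
\begin{enumerate}
\item From $\RC$, $N$ and $\Theta$ alone, one can compute a finite set of instances that together have all envelopes of all instances of $A$.
\item If $A$ has Byzantine thresholds, then for all $n>3t$ and $f\le t$,
\[\Env(A^{(n,t,f)})\subseteq\Env(A^{(4,1,1)}).\]
\end{enumerate}
\end{theorem}
\begin{proof}
1. Let $\Theta'=\Theta\cup\{1,N\}$. Call two instances \emph{similar} if they satisfy the same inequalities $\theta\le\theta'$ with $\theta,\theta'\in\Theta'$. There are finitely many similarity classes, and integer programming finds a member of each nonempty one. For similar $p$ and $p'$, put
\[\varphi(j)=\max\{\theta(p)\mid\theta\in\Theta',\ \theta(p')\le j\}.\]
This map is nondecreasing and sends $\theta(p')$ to $\theta(p)$ for each $\theta\in\Theta'$, so Lemma~\ref{lem:sample} applies.

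2. The instance $(4,1,1)$ has three correct processes. Put $\varphi(1)=1$, $\varphi(2)=t+1$ and $\varphi(3)=n-f$. At $(4,1,1)$ the three guard terms have values $1,2,2$, and
\[\varphi(1)\le t+1-f,\qquad\varphi(2)\le2t+1-f\le n-t-f.\]
The three urgency terms have values $2,3,3$, and
\[\varphi(2)\ge t+1,\qquad\varphi(3)\ge n-t\ge2t+1.\]
So Lemma~\ref{lem:sample} applies again. \qed
\end{proof}

Thus a safety or liveness property of envelopes holds for all $n>3t$ iff it holds for four processes with one fault. This fails for automata with branching. If each process sends one of four message types, a guard that asks for all four needs four correct processes.

\smartpar{Deciding Clock Synchronization}
A sequential TTA is \emph{periodic} if it consists of copies of one finite \emph{round}, each of which tests only its own counters, as in Figure~\ref{fig:st}. The last transition of round $r$ is its pulse. Let $F_r$ and $L_r$ be the times at which the first and the last process take it, with $F_0=L_0=0$. For given $S,P_{\min},P_{\max}\in\Nats$, the pulse synchronization requirements are, for all $r\ge1$,
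\[L_r\le F_r+S,\qquad F_r\ge L_{r-1}+P_{\min},\qquad L_r\le F_{r-1}+P_{\max}.\]
A finite computation of duration $D$ \emph{violates} them if, for some $r\ge1$, either $F_r<L_{r-1}+P_{\min}$ or $\min(L_r,D)>\min(F_r+S,\,F_{r-1}+P_{\max})$.

\begin{corollary}
Given a periodic TTA with Byzantine thresholds and the numbers $S,P_{\min},P_{\max}$, it is decidable in PSPACE whether some instance has a violating computation.
\end{corollary}
\begin{proof}
Violation depends only on the envelope, so it suffices to examine the instance $(4,1,1)$. Before the first violation, no process takes pulse $r$ until all have taken pulse $r-1$. Hence the three processes are always within two consecutive rounds $r$ and $r+1$. Counters of earlier rounds are never tested again, and those of later rounds are $0$. It is enough to store the three processes, the counters of two rounds, one clock per threshold of these rounds, and clocks started at $F_{r-1}$, $L_{r-1}$ and $F_r$. The question is thus one of reachability in a TA with polynomially many clocks and locations of polynomial size, which we solve as in Theorem~\ref{thm:pspace}. \qed
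\end{proof}

\section{Limits of Decidability}\label{sec:limits}

We consider three ways of extending Section~\ref{sec:single}. The first allows sending in loops, which without clocks leaves reachability in NP~\cite{BEL20}. The second adds the \emph{location guards} of DTNs, which require another process to be in a given location. The third evaluates thresholds on \emph{exact Byzantine counts}. Here each process $i$ has private numbers $b_{i,\mu}$ of messages received from faulty senders. They start at $0$ and may increase at any moment up to $f$. Process $i$ evaluates thresholds with $\#\mu+b_{i,\mu}$ in place of $\#\mu$. In this variant we use only atoms with $d=0$ and no urgency.

\begin{theorem}\label{thm:limits}
Reachability is undecidable for each of the following:
\begin{enumerate}
\item[(a)] TTAs with one clock that may send in loops;
\item[(b)] single-shot TTAs with one clock and location guards;
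\item[(c)] acyclic TTAs with two clocks and exact Byzantine counts.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(a)} It is undecidable whether a system of linear equations and equations $p_a\cdot p_b=p_c$ has a solution in positive integers~\cite{Mat93}. Take the unknowns as parameters, and put the linear equations and positivity into $\RC$. Let $N$ be a further positive parameter. The initial location has invariant $x\le0$, so each process chooses a role at time $0$.

Each product equation has its own messages and three roles. A \emph{worker} of kind $j\in\{1,2\}$ sends $\mathsf{join}_j$ and enters a location with invariant $x\le2$. There it has a loop with guard $x=2$ that resets $x$ and sends $\mathsf{tick}_j$. A \emph{checker} runs the same loop without sending. It may move to a common location $\mathsf{done}$, sending $\mathsf{ok}$, under the guard
\[x=1\ \wedge\ \#\mathsf{join}_1=1\ \wedge\ \#\mathsf{tick}_1=p_b\ \wedge\ \#\mathsf{join}_2=p_a\ \wedge\ \#\mathsf{tick}_2=p_c.\]
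The target is reached from $\mathsf{done}$ once $\mathsf{ok}$ has been sent for every product equation. A process may also move to $\mathsf{done}$ directly at time $0$.

At time $2h+1$ we have $\#\mathsf{tick}_j=h\cdot\#\mathsf{join}_j$, so the guard implies $p_c=p_ap_b$. Conversely, given a solution, use one worker of kind~1 and $p_a$ workers of kind~2, and check at time $2p_b+1$.

\medskip\noindent\textbf{(b)} Control-state reachability is undecidable for machines with one FIFO queue and instructions $\mathsf{put}\,a$ and $\mathsf{get}\,a$~\cite{BZ83}. A transition from $\hat q$ that is guarded by $\#\mathsf{lead}<1$ and sends $\mathsf{lead}$ selects at most one \emph{leader}. No other message is sent.

The leader follows the control of the machine. To execute an instruction, it passes the guard $x>0$, resets $x$ and enters a location for that instruction with invariant $x\le0$. It proceeds to the next control state under the location guard $\mathsf{new}_a$ for $\mathsf{put}\,a$, and $\mathsf{out}_a$ for $\mathsf{get}\,a$. Every other process may follow a path
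\[\hat q\to\mathsf{new}_a\to\mathsf{held}_a\to\mathsf{out}_a\to\mathsf{done}.\]
The three inner locations have invariants $x\le0$, $x\le1$ and $x\le1$. The first transition resets $x$ and needs the leader to be in an instruction $\mathsf{put}\,a$. The third needs $x=1$ and the leader to be in an instruction $\mathsf{get}\,a$.

Instructions occur at strictly increasing times. A completed $\mathsf{get}\,a$ at time $s$ requires a process that entered $\mathsf{new}_a$ at time $s-1$, and hence a $\mathsf{put}\,a$ at that time. After a completed $\mathsf{put}\,a$ at time $s$, time can pass beyond $s+1$ only if there is a $\mathsf{get}\,a$ at time $s+1$. So the $k$-th $\mathsf{get}$ follows the $k$-th $\mathsf{put}$ and has the same letter, and the leader performs a run of the machine.

Conversely, a finite run of the machine is simulated with one process per $\mathsf{put}$. Schedule each $\mathsf{get}$ one time unit after its $\mathsf{put}$. Schedule each $\mathsf{put}$ strictly after the previous instruction and, if the queue is nonempty, strictly before the next $\mathsf{get}$ is due.

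\medskip\noindent\textbf{(c)} The key is a \emph{window test} for a message type $\mu$ and a term $D$. A process opens the test by passing the guard $\#\mu\ge f$, and later closes it by passing $\#\mu\le f+D$. Since $b_{i,\mu}$ cannot decrease, at most $D$ messages $\mu$ were sent in between. Conversely, suppose that at most $D$ are sent in between and at most $f$ before. Then the test succeeds if $b_{i,\mu}$ is set to $f-\#\mu$ at the opening and not changed afterwards.

We reduce from the halting problem for two-counter machines~\cite{Min67}. Each instruction leads from one state to another and is an increment, a decrement or a zero test. At a position in a sequence of instructions, let $\mathit{pre}(U)$ count the earlier instructions that belong to a set $U$. By induction on its length, the sequence is a run from the initial configuration iff every position meets the following conditions.
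\begin{itemize}
\item Let $\mathit{In}$ and $\mathit{Out}$ be the instructions that enter and leave its source state. Then $\mathit{pre}(\mathit{Out})-\mathit{pre}(\mathit{In})$ is at most $0$ if that state is initial, and at most $-1$ otherwise.
\item Let $\mathit{Inc}$ and $\mathit{Dec}$ be the increments and decrements of its counter. A zero test needs $\mathit{pre}(\mathit{Inc})-\mathit{pre}(\mathit{Dec})\le0$, and a decrement needs $\mathit{pre}(\mathit{Dec})-\mathit{pre}(\mathit{Inc})\le-1$.
\end{itemize}
Each condition has the form $\mathit{pre}(U)-\mathit{pre}(V)\le e$. For every pair $(U,V)$ that occurs, take message types $\mu_{UV}$ and $\nu_V$ and a parameter $p_V$. The other parameters are $n,t,f$, with $n>3t$, $t\ge f$ and $N=n-f$.

At time $0$, a process either becomes idle, or chooses an instruction $\iota$ and sends $\nu_V$ for all $V\ni\iota$. Let $\chi_V$ be $1$ if $\iota\in V$ and $0$ otherwise. An active process then picks times $a<s<a'<1$ and acts as follows.
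\begin{enumerate}
\item At time $a$ it opens a window test for a message type $\mathsf{here}$, with $D=1$.
\item At time $s$ it sends $\mathsf{here}$ and all $\mu_{UV}$ with $\iota\in V$. Immediately afterwards, for each condition $(U,V,e)$ of $\iota$, it passes the guard $\#\nu_V\ge p_V+f$ and opens a window test for $\mu_{UV}$ with $D=p_V-\chi_V+e$.
\item At time $a'$ it closes the test for $\mathsf{here}$.
\item At time $s+1$ it closes its other tests. Immediately afterwards it sends all $\mu_{UV}$ with $\iota\in U$.
\end{enumerate}
This needs one clock $z$ that is never reset and one that is reset at $a$ and at $s$. The invariant $z\le2$ holds until item~4 is complete. If $\iota$ enters the halting state, the process may then move to the target when $z\ge3$.

Suppose that the target is reached. Then every active process has passed all its tests. By the tests for $\mathsf{here}$, their times $s$ are distinct, and we order their instructions by these times. Let $\mathit{tot}(V)$ count the instructions from $V$ in this sequence. Fix a process and one of its conditions $(U,V,e)$. Its window for $\mu_{UV}$ contains one message from each later process in $V$ and one from each earlier process in $U$. Hence
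\[\mathit{tot}(V)-\chi_V-\mathit{pre}(V)+\mathit{pre}(U)\ \le\ p_V-\chi_V+e.\]
The guard on $\nu_V$ gives $\mathit{tot}(V)\ge p_V$, so $\mathit{pre}(U)-\mathit{pre}(V)\le e$. The sequence is therefore a run that reaches the halting state.

Conversely, given a halting run of length $h$, take $t=f=h$, $n=3h+1$ and $p_V=\mathit{tot}(V)$. Let $h$ processes choose its instructions, with disjoint intervals $[a,a']$ in the order of the run, and let the others be idle. At most $f$ messages of each type are sent before time $1$, so all window tests can succeed. The guards on $\nu_V$ hold with $b_{i,\nu_V}=f$. So the target is reached. \qed
\end{proof}

\section{Conclusion}\label{sec:concl}

Clocks and parametric thresholds can be combined without losing decidability in two important cases. For single-shot algorithms, verifying all instances has the same complexity as verifying one timed automaton. For sequential protocols with Byzantine thresholds, such as Srikanth--Toueg synchronization, every property of envelopes can be checked on four processes.

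We have not implemented these procedures. The separation into $E_\sigma$ and $S_\sigma$ suggests combining an arithmetic solver with a zone-based model checker. Self-stabilizing clock synchronization generally falls outside both classes, since its processes branch and run forever. Finding a decidable class that contains such protocols remains open.

\end{document}
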